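\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\pr}{pr}
\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\dO}{\mathcal O}
\newcommand{\cA}{\mathscr A}
\newcommand{\cB}{\mathscr B}
\newcommand{\cL}{\mathscr L}
\newcommand{\cM}{\mathscr M}
\newcommand{\cS}{\mathscr S}
\newcommand{\cT}{\mathscr T}
\newcommand{\cV}{\mathscr V}
\newcommand{\cX}{\mathscr X}
\newcommand{\cY}{\mathscr Y}
\newcommand{\cZ}{\mathscr Z}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
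\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}
\title[Birational invariance of the Chow ring]{On the birational invariance of the Chow ring of
irreducible symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rie\ss{} proved that the integral Chow ring of an irreducible symplectic variety depends only on its
birational class. We give a shorter proof, which needs neither algebraic spaces nor specialization
homomorphisms. It identifies the Chow rings of two birational models $X$ and $X'$ with the same
quotient of $\CH(X\times X')$.
\end{abstract}
\maketitle

\section{Introduction}

A smooth complex projective variety is called \emph{irreducible symplectic} if it is simply connected
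and its holomorphic two-forms are the multiples of a single symplectic form. The two-dimensional
examples are the projective K3 surfaces, which are isomorphic as soon as they are birational. In higher
dimensions there can be several birational models, related for instance by Mukai flops.

This article gives a new proof of the following result of Rie\ss{} \cite[Theorem 3.2]{Riess}
(see Theorem \ref{thm:main}):

\begin{introtheorem}
If two irreducible symplectic varieties $X$ and $X'$ are birational, then some cycle $[Z]$ on
$X\times X'$ induces an isomorphism of graded rings $[Z]_*:\CH(X)\to\CH(X')$, and its transpose
induces the inverse. The coefficients are integral.
\end{introtheorem}

For cohomology rings the statement comes from work of Huybrechts. He deforms $X$ and $X'$ to families
over a disc which are isomorphic outside the origin \cite[Theorem 4.6]{Huy99}, and $Z$ is the limit of
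the graphs of these isomorphisms. On the additive structure of the Chow groups there is earlier work of
Fu and Wang \cite{FW}. For Chow rings we know of no proof other than the one in \cite{Riess}, on which
later articles such as \cite{FL} and \cite{MSY} rely.

That proof takes Huybrechts' theorem as given and has three parts. The first and longest makes the
families algebraic. It uses a Hilbert scheme, a density argument in the period domain, a gluing
construction, and Artin's algebraization of Moishezon spaces. The second part sets up intersection
theory and specialization on the resulting algebraic spaces. The third specializes two identities of
correspondences, one for invertibility and one, involving small diagonals, for multiplicativity.

We keep the limit cycle $Z$, and we keep Rie\ss's idea of deriving relations in the Chow ring from
evident facts about the nearby graphs. Two observations replace the three parts above.
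\begin{itemize}
\item \emph{A statement about supports suffices.} One only has to know that a certain class on
$(X\times X')^2$ is supported on the diagonal. It then follows formally that the pull-back maps
\[
\CH(X)\longrightarrow \CH(X\times X')/\Ann[Z]\longleftarrow \CH(X')
\]
are bijective. As they are ring homomorphisms, multiplicativity needs no separate argument.
\item \emph{This statement can be proved in the analytic families themselves.} After a resolution of
singularities, it reduces to the fact that a component of a fibre has intersection zero with the whole
fibre (Lemma \ref{lem:support}). Only Chow groups of complex projective schemes occur.
\end{itemize}

The new argument occupies Sections \ref{ssec:intersection} and \ref{ssec:proof}. To make the proof
complete, Section \ref{ssec:families} also constructs the families, following Huybrechts. The deepest
fact on hyperk\"ahler manifolds that we quote is the projectivity criterion, which is needed in
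\cite{Riess} too. No result of \cite{Riess} is used. The last section recovers the version of the
theorem for Chow motives.

Some of the ideas have antecedents in intersection theory. Lemma \ref{lem:support} is a weak analytic
form of the dynamic interpretation of intersection products \cite[Chapter 11]{Fulton}. Its proof uses the
usual reduction to divisors by blowing up (cf.\ \cite[Section 6.4]{Fulton}). Bloch, Gillet and Soul\'e
\cite{BGS} attached to a degenerate fibre certain groups of cycle classes which do not depend on the
regular model, and the quotient above is in the same spirit.

\section{Preparations}\label{sec:preparations}

We write $\CH$ for Chow groups with integral coefficients. Let $D\subset\bC$ be a disc around $0$ with
coordinate $t$, which we shrink when necessary, and let $D^*:=D\setminus\{0\}$. A property holds for
\emph{very general} $t$ if it holds outside a countable set. A \emph{family} is a proper holomorphic
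submersion $\cY\to D$ with connected fibres whose special fibre $\cY_0$ is projective. The other fibres
need not be algebraic. By GAGA, closed analytic subspaces of projective schemes, maps between them and
coherent sheaves on them are algebraic, and we treat them as such.

\subsection{Existence of $\cX$ and $\cX'$ over a disc}\label{ssec:families}

The next proposition is due to Huybrechts, and so is the method of its proof (see
\cite[Section 4]{Huy97} and \cite[Theorem 4.6]{Huy99}).

\begin{proposition}\label{prop:families}
Any two birational irreducible symplectic varieties $X$ and $X'$ are the special fibres of families
$\cX$ and $\cX'$ which admit a bimeromorphic map over $D$ that is an isomorphism over $D^*$.
\end{proposition}

A \emph{hyperk\"ahler manifold} is defined like an irreducible symplectic variety, with ``compact
K\"ahler'' in place of ``projective''. Let $Y$ be one, of dimension $2n$ and with symplectic form
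$\sigma$. Its small deformations are again hyperk\"ahler. The Beauville--Bogomolov form $q$ on
$H^2(Y,\bZ)$ is invariant under deformation and positive on ample classes. On line bundles it is a fixed
positive multiple of
\[
Q(L):=\int_Y c_1(L)^2(\sigma\bar\sigma)^{n-1}
\]
(see \cite[1.9, 1.12, 1.15]{Huy99}). We use three further standard facts.
\begin{enumerate}
\item[(H1)] There is a real polynomial $P$ with $\chi(Y,L)=P(Q(L))$ for all $L\in\Pic(Y)$
\cite[1.11]{Huy99}.
\item[(H2)] If $c_1(L)\neq0$, then the pair $(Y,L)$ has a deformation over $D$ whose very general fibre
has Picard number one. Indeed, $\Def(Y,L)$ is smooth, and the Picard number exceeds one only on a
countable union of proper analytic subsets \cite[1.14, 1.16]{Huy99}. Take a disc through the origin which
is not contained in this union.
\item[(H3)] (Projectivity criterion.) If $q(L)>0$ for some $L\in\Pic(Y)$, then $Y$ is projective
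\cite[Theorem 2]{Huy03}.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:families}]
\emph{Choice of a line bundle.} The birational map identifies open sets $U\subseteq X$ and
$U'\subseteq X'$ whose complements have codimension at least two \cite[2.2]{Huy97}. Hence each
$L\in\Pic(X)$ corresponds to some $L'\in\Pic(X')$ with the same sections, and we can choose symplectic
forms $\sigma$ and $\sigma'$ which agree on $U$. Then $Q(L)=Q(L')$. To see this, resolve the birational
map by $f:W\to X$ and $f':W\to X'$. The class $e:=f^*c_1(L)-f'^*c_1(L')$ is represented by a divisor
supported outside $U$, so $f_*e=f'_*e=0$. As $f^*\sigma=f'^*\sigma'$, the projection formula gives
\[
Q(L)-Q(L')=\int_W e\,\big(f^*c_1(L)+f'^*c_1(L')\big)\,f^*(\sigma\bar\sigma)^{n-1}=0 .
\]
Let $P$ and $P'$ be the polynomials of (H1) for $X$ and $X'$. Exchanging the two varieties if necessary,
assume that $P'(x)\geq P(x)$ for $x\gg0$. Now let $L$ be a sufficiently high power of an ample line bundle
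on $X$. Then $\bigoplus_{m\geq0}H^0(X,L^m)$ is generated in degree one, and
\begin{equation}\label{eq:chi}
\chi(X',L')\geq\chi(X,L)=h^0(X,L).
\end{equation}

\emph{The family $\cX'$.} Deform $(X',L')$ as in (H2) to a family $\pi:\cX'\to D$ with a line bundle
$\cL$. For $m\in\bZ$ the sheaf $\cA_m:=\pi_*\cL^m$ is coherent and torsion free, hence locally free. The
base change map $\cA_m\otimes\bC_t\to H^0(\cX'_t,\cL_t^m)$ is injective for all $t$, because the base is a
smooth curve. It is bijective away from the torsion of $R^1\pi_*\cL^m$, hence for very general $t$. At
the origin it reads
\begin{equation}\label{eq:basechange}
\cA_m\otimes\bC_0\hookrightarrow H^0(X',L'^m)=H^0(X,L^m).
\end{equation}

Let $t$ be very general. Since $q(\cL_t)=q(L')>0$, the fibre $\cX'_t$ is projective by (H3). Its Picard
number is one, so $\cL_t$ or $\cL_t^{-1}$ is ample. By \eqref{eq:basechange} we have $\cA_m=0$ for all
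$m<0$, which excludes the second case. Kodaira vanishing and \eqref{eq:chi} now give
\[
\rank\cA_1=h^0(\cX'_t,\cL_t)=\chi(\cX'_t,\cL_t)=\chi(X',L')\geq h^0(X,L).
\]
So \eqref{eq:basechange} is bijective for $m=1$, and a basis of $H^0(X,L)$ lifts to sections
$s_0,\dots,s_N$ of $\cL$.

\emph{The family $\cX$.} Let $R:=\dO_{D,0}$ and let $A$ be the graded $R$-algebra formed by the stalks at
$0$ of the $\cA_m$, $m\geq0$. The injection $A/tA\to\bigoplus_{m\geq 0}H^0(X,L^m)$ is surjective in degrees
zero and one, hence bijective. By Nakayama's lemma the $s_i$ generate $A$. Thus $\Proj A\subseteq\bP^N_R$ is
flat over $R$ with closed fibre $X$, and therefore smooth over $R$. After shrinking $D$, its finitely many
equations define a family $\cX\subseteq\bP^N\times D$ of hyperk\"ahler manifolds with $\cX_0=X$. The $s_i$
satisfy these equations, so they define a meromorphic map
\[
\Phi=(s_0:\dots:s_N):\cX'\dashrightarrow\cX
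\]
over $D$. It is holomorphic near $U'$ and restricts to the given isomorphism $U'\to U$.

\emph{The isomorphism over $D^*$.} The monomials of degree $m$ in the $s_i$ generate $\cA_m$ at $0$,
hence outside a discrete set. For very general $t$ they therefore span $H^0(\cX'_t,\cL_t^m)$ for all
$m\geq0$. As $\cL_t$ is ample, the $s_i$ have no common zero on such a fibre. So the image in $D$ of their
common zero set is a proper analytic subset, and after shrinking $D$ the map $\Phi$ is holomorphic over
$D^*$. The relative Jacobian of $\Phi$ is non-zero near $U'$. Hence, for small $t\neq0$, the Jacobian of
$\Phi_t:\cX'_t\to\cX_t$ is not identically zero. Both canonical bundles are trivial, so it vanishes
nowhere. Thus $\Phi_t$ is a connected covering of the simply connected manifold $\cX_t$, that is, an
isomorphism.
\end{proof}

\subsection{Intersection theory on the special fibre}\label{ssec:intersection}

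Let $\cV$ be a reduced complex space of pure dimension, proper over $D$. Suppose that its special fibre
$\cV_0$, the subspace defined by $t$, is projective and contains no component of $\cV$. We write $[\cV_0]$
for the fundamental cycle, with multiplicities. If $\mu:\cB\to\cV$ is a proper bimeromorphic morphism over
$D$ between two such spaces, then
\begin{equation}\label{eq:push}
\mu_*[\cB_0]=[\cV_0].
\end{equation}
The reason is the same as for schemes \cite[Proposition 1.4]{Fulton}. Over a general point of a component
$C$ of $\cV_0$ the map $\mu$ is finite. Localize the stalks of $\dO_\cV\subseteq\mu_*\dO_\cB$ at the ideal
of $C$. This gives rings $O\subseteq O'$ without $t$-torsion such that $O'/O$ has finite length. By the
snake lemma the $O$-modules $O'/tO'$ and $O/tO$ have equal length, and these lengths are the coefficients of
$C$ on the two sides of \eqref{eq:push}.

The following lemma takes the place of the specialization map. It says that intersections which are
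confined to the special fibre do not contribute to intersection products.

\begin{lemma}\label{lem:support}
Let $\cY$ be a family with special fibre $Y$. Let $\cS\subset\cY$ be a closed submanifold of codimension
$r\geq1$, submersive over $D$, with special fibre $S$. Let $\cV\subseteq\cY$ be a reduced closed subspace
of pure dimension with no component contained in $Y$ or in $\cS$. If a closed analytic subset
$\cT\subseteq\cY$ contains $(\cV\cap\cS)\setminus Y$, then the class $[S].[\cV_0]\in\CH(Y)$ is represented by
a cycle on $\cT_0$.
\end{lemma}

\begin{proof}
We apply resolution of singularities and principalization of ideals over a relatively compact subdisc
(Hironaka; see \cite[Theorems 1.6 and 1.10]{BM}). They provide a finite composition of blow-ups
$\mu:\cB\to\cV$ such that $\cB$ is a manifold and the subspace $E:=\mu^{-1}(\cS)$ is a divisor. Blow-ups are
projective morphisms, so $\cB_0$ is a projective scheme. Let $F_j$ be its irreducible components, and write
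\[
\cB_0=\sum_j m_jF_j,\qquad E=H+\sum_j a_jF_j,
\]
where the effective divisor $H$ has no component in $\cB_0$. Then $H\setminus\cB_0$ is dense in $H$, and
therefore $\mu(H)\subseteq\cT$.

For an effective divisor $G$ on $\cB$, the bundle $\dO(G)$ and its canonical section are algebraic on
$\cB_0$. So for each cycle $\alpha$ on $\cB_0$ there is an intersection class $G\cdot\alpha$ in the Chow
group of $|G|\cap|\alpha|$, additive in both arguments \cite[Section 2.3]{Fulton}. For $i\neq j$, both
$F_i\cdot[F_j]$ and $F_j\cdot[F_i]$ equal the cycle of the scheme $F_i\cap F_j$. Since $\cB_0$ is the divisor
of the function $t$, we obtain
\[
F_i\cdot[\cB_0]=\sum_j m_j\,F_j\cdot[F_i]=c_1\big(\dO(\cB_0)\big)\cap[F_i]=0\quad\text{in }\CH(F_i).
\]
Consequently
\begin{equation}\label{eq:horizontal}
E\cdot[\cB_0]=H\cdot[\cB_0]\quad\text{in }\CH(E_0).
\end{equation}

The ideal of $\cS$ generates $\dO(-E)$, so $\dO_E(E)$ is a subbundle of $\mu^*N_{\cS|\cY}$. Let $K$ be the
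quotient bundle, of rank $r-1$, restricted to $E_0$. The refined Gysin map of $\iota:S\hookrightarrow Y$
satisfies
\[
\iota^![F_j]=c_{r-1}(K)\cap\big(E\cdot[F_j]\big).
\]
If $F_j\not\subseteq E$, this is the excess intersection formula \cite[Theorem 6.3]{Fulton}, as the
preimage of $S$ in $F_j$ is the Cartier divisor $E\cap F_j$. If $F_j\subseteq E$, both sides equal
$c_r(\mu^*N_{S|Y})\cap[F_j]$, by the Whitney formula. Multiply by $m_j$, sum over $j$ and push forward to
$Y$. Gysin maps commute with proper push-forward \cite[Theorem 6.2]{Fulton}, so \eqref{eq:push} and
\eqref{eq:horizontal} yield
\[
[S].[\cV_0]=\mu_*\,\iota^![\cB_0]=\mu_*\Big(c_{r-1}(K)\cap\big(H\cdot[\cB_0]\big)\Big).
\]
The right hand side is represented by a cycle on $\mu(H_0)\subseteq\cT_0$.
\end{proof}

\section{Main theorem}\label{sec:main}

\subsection{Notation and statement}\label{ssec:statement}

From here on the symplectic forms play no role.

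\begin{notation}
Let $\cX$ and $\cX'$ be families with special fibres $X$ and $X'$ of dimension $d\geq1$. Suppose we are
given a bimeromorphic map between them over $D$ which is an isomorphism over $D^*$. Put
$\cM:=\cX\times_D\cX'$ and $M:=X\times X'$, with projections $p:M\to X$ and $p':M\to X'$. The closure
$\cZ\subset\cM$ of the graph over $D^*$ is analytic, and we give it the reduced structure. Set
\[
Z:=\cZ_0,\qquad z:=[Z]\in\CH^d(M),\qquad \Ann(z):=\{\gamma\in\CH(M)\mid z.\gamma=0\}.
\]
Thus $\Ann(z)$ is a graded ideal. The correspondence $[Z]$ and its transpose act by
\[
[Z]_*(\alpha):=p'_*(z.p^*\alpha),\qquad [Z]^t_*(\alpha'):=p_*(z.p'^*\alpha').
\]
\end{notation}

\begin{theorem}\label{thm:main}
The homomorphisms of graded rings
\[
\CH(X)\xrightarrow{\ p^*\ }\CH(M)/\Ann(z)\xleftarrow{\ p'^*\ }\CH(X')
\]
are bijective, with inverses $\gamma\mapsto p_*(z.\gamma)$ and $\gamma\mapsto p'_*(z.\gamma)$. Hence
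$[Z]_*=(p'^*)^{-1}\circ p^*$ is an isomorphism of graded rings $\CH(X)\to\CH(X')$ with inverse $[Z]^t_*$.
\end{theorem}

Together with Proposition \ref{prop:families}, this gives the theorem of the introduction.

\begin{remark}
The algebraic families of \cite{Riess}, restricted to a disc, satisfy our assumptions. So Theorem
\ref{thm:main} applies in particular to the cycle $Z$ considered there.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}\label{ssec:proof}

The assumptions are symmetric in $\cX$ and $\cX'$, so it suffices to treat $p$. The map
$\gamma\mapsto p_*(z.\gamma)$ is well defined on $\CH(M)/\Ann(z)$. We show that it is inverse to $p^*$ on both
sides.

\smallskip\noindent
\emph{Left inverse.} Applying \eqref{eq:push} to $\cZ\to\cX$ gives $p_*z=1$. By the projection formula,
$p_*(z.p^*\alpha)=\alpha$ for all $\alpha\in\CH(X)$.

\smallskip\noindent
\emph{Right inverse.} We use Lemma \ref{lem:support} in the family $\cY:=\cM\times_D\cM$, with
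\[
\cS:=\cM\times_{\cX}\cM,\qquad \cV:=\cZ\times_D\cZ,\qquad \cT:=\text{the diagonal of }\cM\times_D\cM .
\]
Let us check the hypotheses. The submanifold $\cS$ has codimension $d$ and is submersive over $D$. The space
$\cZ$ is flat over $D$, hence so is $\cV$. Over $D^*$ the space $\cV$ is the connected manifold
$\cX\times_D\cX|_{D^*}$, and $\cS$ cuts out its diagonal. It follows that $\cV$ is reduced, irreducible, and
contained neither in $\cY_0$ nor in $\cS$, and that $\cV\cap\cS$ lies in $\cT$ over $D^*$.

We have $\cV_0=Z\times Z$, and $\cT_0$ is the image of the diagonal embedding $\delta:M\to M\times M$. So the
lemma provides a class $w\in\CH(M)$ with
\begin{equation}\label{eq:key}
[M\times_XM].(z\times z)=\delta_*w\quad\text{in }\CH(M\times M).
\end{equation}
Let both sides act on $\CH(M)$ as correspondences. The class $[M\times_XM]$ acts as $p^*p_*$, by flat base
change \cite[Proposition 1.7]{Fulton}, and $\delta_*w$ acts as multiplication by $w$. With the projection
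formula we get
\[
z.p^*p_*(z.\gamma)=w.\gamma\quad\text{for all }\gamma\in\CH(M).
\]
Taking $\gamma=1$ and using $p_*z=1$ shows that $w=z$. The last equation therefore says that
$p^*p_*(z.\gamma)\equiv\gamma$ modulo $\Ann(z)$, as required. \qed

\section{Link to Chow motives}

The argument of \cite{Riess} also yields an isomorphism of Chow motives that respects the product, and the
theorem is often quoted in this form (cf.\ \cite[Theorem 3.13]{FL} and \cite{MSY}). The proof above gives this
as well. We keep the notation of Section \ref{ssec:statement}.

\begin{corollary}
One has $[Z]\circ[Z]^t=[\Delta_{X'}]$ and $[Z]^t\circ[Z]=[\Delta_X]$. Moreover, $[Z\times Z\times Z]_*$ maps
the class of the small diagonal of $X^3$ to that of $X'^3$. Thus $[Z]$ is an isomorphism between the integral
Chow motives of $X$ and $X'$ as algebra objects.
\end{corollary}

\begin{proof}
Push \eqref{eq:key} forward along $p'\times p'$. The left hand side becomes
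$[Z\times Z]_*[\Delta_X]=[Z]\circ[Z]^t$. The right hand side becomes $[\Delta_{X'}]$, because $w=z$ and
$p'_*z=1$. The second identity follows by symmetry.

Theorem \ref{thm:main}, applied to the threefold fibre products of $\cX$ and of $\cX'$ over $D$, shows that
$[Z\times Z\times Z]_*$ is multiplicative. This map sends $\pr_{ij}^*[\Delta_X]$ to $\pr_{ij}^*[\Delta_{X'}]$,
since $[Z\times Z]_*[\Delta_X]=[\Delta_{X'}]$ and $[Z]_*(1)=1$. Finally, the small diagonal of $X^3$ has class
$\pr_{12}^*[\Delta_X].\pr_{13}^*[\Delta_X]$, and likewise for $X'$.
\end{proof}

\end{document}
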